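\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title[Replica-symmetry breaking: the discrete scheme to all orders]{Replica-symmetry breaking: instability, uniqueness and complete asymptotics of the discrete scheme in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the $K$-step replica-symmetry-breaking solutions of the Sherrington-Kirkpatrick model in a nonzero magnetic field, at any positive temperature below the de Almeida-Thouless line. For every $K$, each solution of the stationarity equations violates all of its $K+1$ stability conditions, by an amount of order $K^{-2}$. For large $K$ the equations have exactly one solution. Its order parameters, stability functions and free energy have asymptotic expansions to all orders, and these contain only even powers of $1/K$. The leading distribution of the hierarchical levels and of the instability is given explicitly in terms of the continuous Parisi solution. The proofs use a moment inequality and a structure theorem recently established by Lopatto.
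\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

The equilibrium state of the Sherrington-Kirkpatrick (SK) model \cite{SK} is by now known in considerable detail. The replica-symmetry-breaking (RSB) free energy of Parisi \cite{Parisi} is exact \cite{Guerra,Talagrand}, and its optimal order parameter is unique \cite{ACunique}. Below the de Almeida-Thouless (AT) line \cite{AT} this order parameter is not replica symmetric \cite{Toninelli}. Its form took longer to settle. Infinitely many hierarchies were shown to be necessary at zero temperature \cite{ACZ}, and the continuous solution was confirmed just below the critical temperature \cite{Zhou}. Lopatto has now established it in the whole spin-glass phase, first in zero field \cite{Lopatto0} and then in a nonzero field \cite{Lopatto}.

The continuous solution is not explicit, and one often approaches it through the discrete scheme with $K$ hierarchies. Analytic knowledge of that scheme comes from expansions at the phase boundary. Jani\v{s} and Kl\'\i\v{c} solved it near the critical point in zero field \cite{JK}. Jani\v{s}, Kl\'\i\v{c} and Ringel \cite{JKR} solved it to leading order in the distance from the AT line. They found equidistant order parameters and an instability proportional to $K^{-2}$, the same on all levels. Deep in the spin-glass phase there are numerical solutions of high order \cite{OSS,SO}. The $K^{-2}$ instability, together with a $K^{-4}$ error of the energy, also underlies a theory of finite-size corrections \cite{ABMM}.

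The rigorous results quoted above concern the global optimum and leave the discrete solutions largely undescribed. They imply that no finite $K$ gives the equilibrium free energy, but a solution that is not optimal could still be locally stable. Moreover, step functions with $K$ steps do not form a convex set. The convexity that makes the Parisi solution unique therefore does not exclude several solutions of the discrete stationarity equations, or sequences of solutions with a wrong limit.

Our purpose is to answer these questions at every positive temperature and nonzero field below the AT line. We first prove that every discrete solution is unstable on every level, and bound the instability from both sides by multiples of $K^{-2}$ for all $K\ge1$ (Eqs.~\eref{eq:main1} and \eref{eq:main1b}). We then show that all solutions converge to the Parisi one, and that for large $K$ there is only one. Finally we expand this solution to all orders in $1/K$ and find that no odd power occurs (Eqs.~\eref{eq:exp-t}--\eref{eq:exp-f}). The levels are in general distributed according to a nontrivial density. The equidistant solution and the instability formula of Ref.~\cite{JKR} are the special case of a narrow distribution of overlaps.

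Two theorems of the preprint \cite{Lopatto} are used without proof and are stated in Section~\ref{sec:FE}. Two ideas come from numerical analysis. Best approximation of a smooth function with positive second derivative by a broken line with free knots is unique when the knots are numerous \cite{BCSW}, and the asymptotic theory of such approximations \cite{BS} contains the exponent $1/5$ that we shall meet. Expansions in even powers of the step are characteristic of symmetric integration schemes \cite{Gragg}. Neither theory applies directly, since here the function to be approximated is determined self-consistently by a forward and a backward diffusion equation.

\section{Discrete replica-symmetry breaking scheme}\label{sec:discrete}

We treat the discrete and the continuous scheme as values of a single functional. Throughout, $h>0$ and $0<\beta<\infty$. The letters $c$ and $C$ denote positive constants that do not depend on $K$, on the level or on the order parameter. In this section they can be chosen uniformly on compact sets of such pairs $(\beta,h)$.

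\subsection{Hierarchical free energy and order parameters}\label{sec:FE}

We put $L=\beta^2$ and measure an overlap $q$ by the variable $t=Lq$. An order-parameter function $m(t)$ is the distribution function of a probability measure on $[0,L]$. It determines a function $u(t,x)$ and a local field $X_t$ through
\begin{eqnarray}
\partial_t u=-\frac12\left(u_2+m\,u_1^2\right),\qquad & u(L,x)=\ln\cosh x\ ,\label{eq:pde}\\
dX_t=m(t)\,u_1(t,X_t)\,dt+dW_t\ ,\qquad & X_0=\beta h\ ,\label{eq:sde}
\end{eqnarray}
where $u_j=\partial_x^ju$ and $W$ is a Brownian motion. The free-energy density belonging to $m$ is $-\mathcal P(m)/\beta$, with
\begin{equation}\label{eq:P}
\mathcal P(m)=\ln2+u(0,\beta h)-\frac1{2L}\int_0^Lt\,m(t)\,dt\ .
\end{equation}
Equilibrium corresponds to the minimum of $\mathcal P$.

For a polynomial $F$ in $u_1,u_2,\ldots$ we denote by $\langle F\rangle(t)$ its expectation at $(t,X_t)$, and we call it a moment. The following facts are standard \cite{ACunique,ACprop,JT,Lopatto}. The function $u$ is even in $x$, with $|u_1|\le1$ and $0<u_2\le1$. The difference $u-\ln\cosh x$ and each $u_j$ are bounded uniformly in $m$. These functions and the moments depend continuously on $m$ in the $L^1$ norm, uniformly in $t$ and $x$. The process $Y_t=u_1(t,X_t)$ is a martingale with $dY=u_2\,dW$. By It\^o's formula every moment is Lipschitz in $t$, and
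\begin{equation}\label{eq:ito}
\frac{d}{dt}\langle F\rangle=\langle F_0\rangle+m(t)\langle F_1\rangle
\end{equation}
with polynomials $F_0,F_1$ determined by $F$.

The central quantity is the violation of self-consistency, $D(t)=\langle u_1^2\rangle-t/L$. It satisfies $D(0)>0>D(L)$ and
\begin{equation}\label{eq:D}\fl\qquad
D'=\langle u_2^2\rangle-\frac1L\ ,\qquad D''=A-mB\ ,\qquad A=\langle u_3^2\rangle\ ,\qquad B=2\langle u_2^3\rangle\ .
\end{equation}
On an interval where $m$ equals a constant $a$ we have $D'''=J(t;a)$, where
\begin{equation}\label{eq:J}
J(t;a)=\left\langle u_4^2-12a\,u_2u_3^2+6a^2u_2^4\right\rangle .
\end{equation}
Likewise $D''''=H(t;a)$, a polynomial in $a$ whose coefficients are moments. We shall not need its explicit form.

A state with $K\ge1$ hierarchies is given by levels $0\le t_0<\ldots<t_K\le L$ and numbers $0=m_0<m_1<\ldots<m_K<m_{K+1}=1$. The function $m$ equals $0$ below $t_0$, $m_l$ on $I_l=[t_{l-1},t_l)$, and $1$ from $t_K$ on. We write
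\[
\Delta_l=t_l-t_{l-1}\ ,\qquad w_l=m_{l+1}-m_l\ ,\qquad \chi=(t_K-t_0)/L\ .
\]
Solving Eq.~\eref{eq:pde} on each $I_l$ by the Cole-Hopf substitution gives the hierarchical free energy $f^K$ of Ref.~\cite{JKR}. The parameters $q$, $\chi_1$, $\Delta\chi_{K+1-l}$ and $m_{K+1-l}$ used there are our $t_0/L$, $\chi$, $\Delta_l/L$ and $m_l$. The stationarity equations read
\begin{equation}\label{eq:stat}\fl\qquad
D(t_l)=0\quad(0\le l\le K)\ ,\qquad\int_{I_l}D(t)\,dt=0\quad(1\le l\le K)\ .
\end{equation}
By a \emph{solution} we mean any state, strictly ordered as above, that satisfies Eq.~\eref{eq:stat}. It need not be an extremum. Its $K+1$ stability functions are
\begin{equation}\label{eq:Lambda}
\Lambda_l=1-\beta^2\langle u_2^2\rangle(t_l)=-L\varepsilon_l\ ,\qquad \varepsilon_l=D'(t_l)\ .
\end{equation}
They are the quantities $\Lambda_K(K-l)$ of Ref.~\cite{JKR}, and stability requires $\Lambda_l\ge0$.

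The two results that we take from Lopatto \cite{Lopatto} are, in our notation, the following. We put $N(t)=D(t)-tD'(t)$.

\medskip\noindent
(L1) (Theorem 2.3 of Ref.~\cite{Lopatto}.) \emph{Let $m$ be any order-parameter function and let $0<t<L$. Let $a\in[0,1]$ be such that $m\le a$ before $t$ and $m\ge a$ after $t$. If $N(t)\le0$ and $A(t)=aB(t)$, then $J(t;a)>0$.}

\medskip\noindent
(L2) (Theorem 1.1 of Ref.~\cite{Lopatto}.) \emph{If the minimiser $m_*$ of $\mathcal P$ is not replica symmetric, its measure is supported on an interval $[t_-,t_+]$ with $0<t_-<t_+<L$. It consists of a positive atom at each endpoint and a density $\rho$ that is smooth and strictly positive on the closed interval.}

\medskip\noindent
By Ref.~\cite{Toninelli}, statement (L2) applies everywhere below the AT line.

\subsection{Continuity and convexity of the free energy}\label{sec:convex}

We need two estimates comparing order-parameter functions $m$ and $\tilde m$. Quantities belonging to $\tilde m$ carry a tilde. Both estimates are expressed through
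\begin{equation}\label{eq:M}\fl\quad
M(t)=\int_t^L(m-\tilde m)\,ds\ ,\qquad\|M\|=\max_t|M(t)|\ ,\qquad\mathcal N^2=M(0)^2+\int_0^LM^2dt\ .
\end{equation}

The first estimate states that for each polynomial $F$
\begin{equation}\label{eq:lip}
\left|\langle F\rangle_m(t)-\langle F\rangle_{\tilde m}(t)\right|\le C_F\|M\|\ .
\end{equation}
By continuity it suffices to prove this for step functions. Let $\mathcal G=\partial_t+\frac12\partial_x^2+\frac12m(u_1+\tilde u_1)\partial_x$. Subtracting the two equations \eref{eq:pde}, we find that $v=u-\tilde u-\frac12M\tilde u_1^2$ obeys
\[
\mathcal Gv=-\frac12M\,\mathcal G(\tilde u_1^2)\ ,\qquad v(L,x)=0\ .
\]
The right-hand side and all its $x$-derivatives are $O(\|M\|)$. The maximum principle, applied successively to $v$ and its derivatives, gives $u_j-\tilde u_j=O(\|M\|)$. If both local fields are driven by the same $W$, an integration by parts yields
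\[\fl\quad
X_t-\tilde X_t=\int_0^tm\left[u_1(s,X_s)-\tilde u_1(s,\tilde X_s)\right]ds+M(0)\tilde Y_0-M(t)\tilde Y_t+\int_0^tM\,d\tilde Y\ .
\]
Gronwall's inequality then gives $\mathbb E|X_t-\tilde X_t|\le C\|M\|$, and Eq.~\eref{eq:lip} follows.

The same subtraction in the variable $q=t/L$ shows that moments are continuous in $\beta$ and $h$. Since the order-parameter functions form a compact set in $L^1$, the positive quantities $Y_0$, $\langle u_2^2\rangle$ and $B$ are bounded below by a constant.

The second estimate is a quantitative form of the strict convexity proved in Refs.~\cite{ACunique,JT}:
\begin{equation}\label{eq:convex}
\mathcal P(\tilde m)-\mathcal P(m)-\frac12\int_0^L(\tilde m-m)D\,dt\ge c\,\mathcal N^2\ .
\end{equation}
We use the variational representation of those papers. It states that $u(0,\beta h)$ is the maximum of
\[
\mathbb E\left[\ln\cosh\left(\beta h+\int_0^Lm\gamma\,dt+W_L\right)-\frac12\int_0^Lm\gamma^2dt\right]
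\]
over progressively measurable processes with $|\gamma|\le1$, and that the maximum is attained at $\gamma=Y$. We insert this $Y$ as a trial process for $\tilde m$ and put
\[
Z=\int_0^L(\tilde m-m)Y\,dt=-M(0)Y_0-\int_0^LMu_2\,dW\ .
\]
We have $|Z|\le L$ and $\mathbb E[Z\tanh X_L]=\int(\tilde m-m)\langle u_1^2\rangle dt$. Taylor's formula for $\ln\cosh$ therefore bounds the left-hand side of Eq.~\eref{eq:convex} from below by $\frac12\mathbb E[Z^2/\Omega^2]$, where $\Omega=\cosh(|X_L|+L)$. It\^o's isometry gives $\mathbb EZ^2\ge c\mathcal N^2$, the Burkholder-Davis-Gundy inequality gives $\mathbb EZ^4\le C\mathcal N^4$, and $\mathbb E\Omega^4\le C$. H\"older's inequality
\[
\mathbb EZ^2\le\left(\mathbb E[Z^2/\Omega^2]\right)^{1/2}\left(\mathbb EZ^4\right)^{1/4}\left(\mathbb E\Omega^4\right)^{1/4}
\]
completes the proof.

Exchanging $m$ and $\tilde m$ in Eq.~\eref{eq:convex} and adding the two inequalities, we obtain
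\begin{equation}\label{eq:mono}
c\,\mathcal N^2\le\int_0^L(m-\tilde m)(D-\tilde D)\,dt\ .
\end{equation}
The two inequalities and Eq.~\eref{eq:lip} also show that the left-hand side of Eq.~\eref{eq:convex} is $O(\|m-\tilde m\|_{L^1}^2)$. Hence $\partial\mathcal P/\partial m_l=\frac12\int_{I_l}D\,dt$ and $\partial\mathcal P/\partial t_l=-\frac12w_lD(t_l)$, in agreement with Eq.~\eref{eq:stat}.

Below the AT line a solution exists for every $K$. To see this, we minimise $\mathcal P$ over the compact set of measures with at most $K+1$ atoms. If a minimiser had fewer atoms, we could admix an atom at any point. Then $\int(\tilde m-m)D\,dt\ge0$ for all point masses $\tilde m$, and by linearity for all $\tilde m$. Equation~\eref{eq:convex} would make $m$ the global minimiser, contrary to (L2). The cases $t_0=0$ and $t_K=L$ are excluded by $D(0)>0>D(L)$. The minimiser therefore satisfies Eq.~\eref{eq:stat}.

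\subsection{Instability of solutions with finitely many hierarchies}\label{sec:instability}

We begin with a consequence of (L1) that is essentially the argument by which gaps are excluded in Ref.~\cite{Lopatto}. If $m$ is constant on $(s_1,s_3)$, then
\begin{equation}\label{eq:three}\fl\qquad
N(s_1)\ge0\ \mbox{ and }\ N(s_3)\ge0\quad\Longrightarrow\quad N>0\ \mbox{ on }\ (s_1,s_3)\ .
\end{equation}
Otherwise $N$ would have a nonpositive interior minimum. At that point $N'=-tD''=0$, so that $N''=-tJ<0$ by (L1), which is impossible.

We call $[s,s']$ a balanced interval if $m$ is constant in its interior, $D(s)=D(s')=0$ and $\int_s^{s'}D\,dt=0$. The intervals $I_l$ of a solution are balanced. On a balanced interval $D$ has an interior zero $s''$. Since $(D/t)'=-N/t^2$, the integral of $N/t^2$ vanishes over $[s,s'']$ and over $[s'',s']$. In particular, $N\ge0$ at some point of $(s'',s')$. If $N(s)\ge0$, Eq.~\eref{eq:three} would make $N$ positive on $(s,s'')$, a contradiction. Thus $N(s)=-sD'(s)<0$. The same reasoning applies at $s'$, and so
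\begin{equation}\label{eq:sign}
D'(s)>0\ ,\qquad D'(s')>0\ .
\end{equation}
Every level of every solution is hence unstable.

To measure the instability we use three identities. On $I_l$ let $\omega(t)=(t-t_{l-1})(t_l-t)$, and define two normalised averages
\[
[\phi]_l=\frac6{\Delta_l^3}\int_{I_l}\phi\,\omega\,dt\ ,\qquad\{\phi\}_l=\frac{30}{\Delta_l^5}\int_{I_l}\phi\,\omega^2dt\ .
\]
Inside these averages $J$ and $H$ are taken at $a=m_l$. We integrate by parts, using $\omega''=-2$ and $(\omega^2)''=2\Delta_l^2-12\omega$. For any state, stationary or not, this gives
\begin{eqnarray}
\int_{I_l}D\,dt=\frac{\Delta_l}2\left(D(t_{l-1})+D(t_l)\right)-\frac{\Delta_l^3}{12}[D'']_l\ ,\label{eq:id1}\\
D(t_l)-D(t_{l-1})=\frac{\Delta_l}2\left(\varepsilon_{l-1}+\varepsilon_l\right)-\frac{\Delta_l^3}{12}[J]_l\ ,\label{eq:id2}\\
\varepsilon_l-\varepsilon_{l-1}=\Delta_l[D'']_l+\frac{\Delta_l^3}{60}\{H\}_l\ .\label{eq:id3}
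\end{eqnarray}
A solution therefore obeys the exact recurrences
\begin{equation}\label{eq:rec}\fl\qquad
m_l=\frac{[A]_l}{[B]_l}\ ,\qquad\varepsilon_{l-1}+\varepsilon_l=\frac{\Delta_l^2}6[J]_l\ ,\qquad\varepsilon_l-\varepsilon_{l-1}=\frac{\Delta_l^3}{60}\{H\}_l\ .
\end{equation}

On all sufficiently short balanced intervals we have $J\ge c$. If not, we could take a sequence of such intervals shrinking to a point $t$, each containing a point with $J\le o(1)$. Along a subsequence the functions $m$ converge in $L^1$ and their constant values converge to some $a$. By Rolle's theorem each of $D$, $D'$ and $D''$ has a zero in every one of the intervals. In the limit $D(t)=0$, so that $0<t<L$, and further $N(t)=0$ and $A(t)=aB(t)$. The limiting function is at most $a$ before $t$ and at least $a$ after $t$. Statement (L1) then gives $J(t;a)>0$, a contradiction.

Since $H$ is bounded, Eq.~\eref{eq:rec} now implies for all sufficiently small $\Delta_l$
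\begin{equation}\label{eq:local}
c\Delta_l^2\le\varepsilon_{l-1},\,\varepsilon_l\le C\Delta_l^2\ ,\qquad\left|\ln(\varepsilon_l/\varepsilon_{l-1})\right|\le C\Delta_l\ .
\end{equation}
The pairs consisting of a function $m$ and a balanced interval of at least a given length form a compact set. On this set the derivatives in Eq.~\eref{eq:sign} are bounded below. Hence Eq.~\eref{eq:local} holds for all $\Delta_l$, after a change of the constants.

The lengths $\Delta_l$ add up to $L\chi\le L$. By Eq.~\eref{eq:local} all the $\varepsilon_l$ are then comparable with each other, and so are all the $\Delta_l$. We have proved our first result.

\medskip\noindent
\emph{For every $K\ge1$, every solution satisfies on all its levels}
\begin{equation}\label{eq:main1}
c\,\frac\chi K\le\Delta_l\le C\,\frac\chi K\ ,\qquad-C\,\frac{\chi^2}{K^2}\le\Lambda_l\le-c\,\frac{\chi^2}{K^2}\ .
\end{equation}

\subsection{Narrow solutions near the de Almeida-Thouless line}\label{sec:AT}

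The expansion of Ref.~\cite{JKR} concerns solutions of small width $\chi$. Across such a solution the moments and the $m_l$ vary by $O(\chi)$. We denote by $\bar m$ any of the $m_l$, and we evaluate $A$, $B$ and $J$ at $t_K$. Equations~\eref{eq:rec} and \eref{eq:local} give
\begin{equation}\label{eq:narrow}\fl\qquad
\Delta_l\doteq\frac{L\chi}K\ ,\qquad m_{l+1}-m_l\doteq\frac JB\,\frac{L\chi}K\quad(0<l<K)\ ,\qquad\Lambda_l\doteq-\frac{L^3J\chi^2}{12K^2}\ .
\end{equation}
Here $\doteq$ means equality up to a factor $1+O(\chi)$, uniformly in $K$. For the second relation we used that $m_l$ equals the value of $A/B$ at the centre of $I_l$ up to $O(\Delta_l^2)$, and that $(A/B)'=J/B+O(\chi)$.

At $t_K$ we have $u_2=1-u_1^2$ and $u_3=-2u_1u_2$, so that $\langle u_2^2\rangle=B/2+A/4$. With $A\doteq\bar mB$ and $L\langle u_2^2\rangle\doteq1$ this yields $B\doteq4/[L(\bar m+2)]$. Following Ref.~\cite{JKR}, we write the spacing of the $m_l$ as $2\Delta m/K$, that is, $\Delta m=L\chi J/(2B)$.\footnote{This value is one half of the closed expression printed for $\Delta m$ in Ref.~\cite{JKR}. Equation~\eref{eq:JKR} holds with $\Delta m$ defined by the spacing.} Then
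\begin{equation}\label{eq:JKR}
\Lambda_l\doteq-\frac{2\beta^2}{3K^2}\,\frac{\chi\,\Delta m}{\bar m+2}\ .
\end{equation}
This is the formula of Ref.~\cite{JKR}, now with an error bound that is uniform in $K$.

\section{Approach to the continuous replica-symmetry breaking}\label{sec:continuous}

From now on $(\beta,h)$ is a fixed point below the AT line, and the constants may depend on it. We write $\kappa=1/K$.

\subsection{Limit to infinite number of hierarchies}\label{sec:limit}

Consider any sequence of solutions with $\chi/K\to0$, which is automatic if $K\to\infty$. Along a subsequence, $t_0\to b_-$, $t_K\to b_+$, and the order-parameter functions converge to some $m$. By Eqs.~\eref{eq:lip} and \eref{eq:main1}, the function $D$ of the limit vanishes on $[b_-,b_+]$, and $D'(b_\pm)=0$.

Below $b_-$ we have $m=0$ and $D''=A\ge0$, and hence $D\ge0$. Above $b_+$ we have $m=1$, and $N(b_+)=0$. Suppose that $D(t)>0$ for some $t>b_+$. Since $D(L)<0$, the ratio $D/t$ would rise somewhere before this point and fall somewhere after it. Then $N$ would be first negative and later positive, which Eq.~\eref{eq:three} forbids. Thus $D\le0$ above $b_+$.

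These signs give $\int(\tilde m-m)D\,dt\ge0$ for every $\tilde m$, and so $m=m_*$ by Eq.~\eref{eq:convex}. Moreover $b_\pm=t_\pm$, because by Eq.~\eref{eq:three} $D$ cannot vanish on an interval where $m$ is constant. All solutions, whether optimal or not, therefore converge to the Parisi solution as $K\to\infty$. The argument also excludes sequences of solutions with $\chi\to0$. Hence Eq.~\eref{eq:main1} takes the form
\begin{equation}\label{eq:main1b}
-CK^{-2}\le\Lambda_l\le-cK^{-2}\qquad\mbox{for all }K\ge1,\ 0\le l\le K\ .
\end{equation}

We next determine the distribution of the levels. We mark the moments of $m_*$ by a star and regard $m_*$ on $[t_-,t_+]$ as a smooth function, taking its limits from the inside at the ends. By Eq.~\eref{eq:ito} the starred moments are smooth there too. We put $J_*(t)=J(t;m_*(t))$ and $H_*(t)=H(t;m_*(t))$.

On $[t_-,t_+]$ the equation $D''=0$ is the known relation $A_*=m_*B_*$ \cite{SD}. Its derivative gives $J_*=\rho B_*$. It\^o's formula gives $B'=6\langle u_2u_3^2-mu_2^4\rangle$, so that $\partial_aJ=-2B'$ at $a=m(t)$. Differentiating once more, we get $(\rho B_*)'=H_*-2\rho B_*'$. Thus
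\begin{equation}\label{eq:JH}
J_*=\rho B_*>0\ ,\qquad\frac{H_*}{J_*}=\frac d{dt}\ln\left(\rho B_*^3\right).
\end{equation}

We define a triple $z_0=(\tau_0,\mu_0,E_0)$ of smooth functions of $s\in[0,1]$ by
\begin{eqnarray}
\int_{t_-}^{\tau_0(s)}\left(\rho^2B_*\right)^{1/5}dt=\ell s\ ,\qquad\ell=\int_{t_-}^{t_+}\left(\rho^2B_*\right)^{1/5}dt\ ,\label{eq:tau0}\\
\mu_0(s)=m_*(\tau_0(s))\ ,\qquad E_0(s)=\frac{\ell^2}{12}\left(\rho B_*^3\right)^{1/5}\Big|_{t=\tau_0(s)}\ .\label{eq:E0}
\end{eqnarray}
By Eq.~\eref{eq:JH}, the pair $(\tau_0,E_0)$ solves the continuous counterpart of Eq.~\eref{eq:rec},
\begin{equation}\label{eq:ode}
\tau'=\left(\frac{12E}{J_*(\tau)}\right)^{1/2},\qquad E'=\frac{\tau'^3}{60}H_*(\tau)\ .
\end{equation}

A \emph{configuration} $y$ is a state together with real numbers $e_0,\ldots,e_K$. For a solution we always take $e_l=K^2\varepsilon_l$. The distance $d(y,\tilde y)$ is the largest difference between corresponding values of $t_l$, $m_l$, $e_l$ and $K\Delta_l$. A smooth triple $z=(\tau,\mu,E)$ is \emph{admissible} if $\tau'>0$, $\mu'>0$, $0<\tau<L$ and $0<\mu<1$. By (L2), $z_0$ is admissible. The \emph{sample} $S_Kz$ of an admissible triple is the configuration
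\begin{equation}\label{eq:sample}
t_l=\tau(l\kappa)\ ,\qquad m_l=\mu\left((l-1/2)\kappa\right),\qquad e_l=E(l\kappa)\ .
\end{equation}

Now take solutions $y$ with $K\to\infty$, and extend the starred functions smoothly a little beyond $[t_-,t_+]$. By Eqs.~\eref{eq:lip} and \eref{eq:rec}, the quantities $m_l$, $[J]_l$ and $\{H\}_l$ differ from $m_*$, $J_*$ and $H_*$ at $t_l$ by $o(1)$, uniformly in $l$. The ratio of the last two equations in \eref{eq:rec} gives
\[
\ln\frac{\varepsilon_l}{\varepsilon_{l-1}}=\Delta_l\left(\frac{H_*(t_l)}{5J_*(t_l)}+o(1)\right).
\]
Summing over the levels, we see that $\varepsilon_l$ is proportional to $(\rho B_*^3)^{1/5}(t_l)$ up to a factor $1+o(1)$. With the same accuracy $\Delta_l^2=12\varepsilon_l/J_*(t_l)$, so that $\Delta_l(\rho^2B_*)^{1/5}(t_l)$ is independent of $l$. These products add up to $\ell+o(1)$, and so each equals $\ell\kappa(1+o(1))$. Consequently
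\begin{equation}\label{eq:apriori}
d(y,S_Kz_0)\to0\qquad(K\to\infty)\ ,
\end{equation}
uniformly over all solutions with $K$ hierarchies.

\subsection{Stationarity equations and uniqueness of their solution}\label{sec:unique}

For an arbitrary configuration we introduce the residuals
\begin{eqnarray}
r^1_l=[A]_l-m_l[B]_l\ ,\nonumber\\
r^2_l=e_{l-1}+e_l-\frac16(K\Delta_l)^2[J]_l\ ,\nonumber\\
r^3_l=K(e_l-e_{l-1})-\frac1{60}(K\Delta_l)^3\{H\}_l\ ,\label{eq:res}\\
r^4=D(t_0)\ ,\qquad r^5=D'(t_0)-\kappa^2e_0\ .\nonumber
\end{eqnarray}
We denote by $r(y)$ the largest of their absolute values. It vanishes for a solution. We shall show that there are $\eta>0$ and $K_0$ with the following property. If $K\ge K_0$, if $y$ is a solution, and if $y$ and a configuration $\tilde y$ both lie within distance $\eta$ of $S_Kz_0$, then
\begin{equation}\label{eq:stab}
d(y,\tilde y)\le C\,r(\tilde y)\ .
\end{equation}

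We abbreviate $d=d(y,\tilde y)$, $r=r(\tilde y)$ and $\theta=\eta+\kappa$, and we write $\delta t_l=t_l-\tilde t_l$ and similarly for other differences. We have $d\le2\eta$, and we may assume $r\le d$. With $M$ from Eq.~\eref{eq:M} we put
\[
\Sigma=\|M\|+|\delta t_0|+|\delta t_K|+r\ .
\]
The proof has three steps. The recurrences bound $d$ by $\Sigma$, convexity makes $\mathcal N$ small, and an interpolation bounds $\Sigma$ by $\mathcal N$.

\emph{The recurrences.} We first show that for any moment
\begin{equation}\label{eq:dF}
\delta[\langle F\rangle]_l=\langle F\rangle_*'\left(\tau_0(l\kappa)\right)\delta t_l+O(\Sigma+\theta d)\ ,
\end{equation}
and that the same holds for the average $\{\cdot\}_l$. We parametrise both intervals affinely by $[0,1]$. Corresponding points then differ by $\delta t_l+O(\kappa d)$. By Eq.~\eref{eq:lip}, replacing the moment of $\tilde m$ by that of $m$ costs $O(\|M\|)$. It remains to integrate Eq.~\eref{eq:ito} between corresponding points. The part of this segment outside $[t_0,t_K]$ has length at most $|\delta t_0|+|\delta t_K|$. On the rest, $m$ and the moments lie within $O(\theta)$ of their starred values at $\tau_0(l\kappa)$. This proves Eq.~\eref{eq:dF}.

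The residual $r^1$ and $B\ge c$ now give $\delta m_l=\rho\,\delta t_l+O(\Sigma+\theta d)$, with $\rho$ taken at $\tau_0(l\kappa)$. Hence, with the same error, $\delta[J]_l=J_*'\delta t_l$ and $\delta\{H\}_l=H_*'\delta t_l$. The residual $r^3$ gives $\delta e_l-\delta e_{l-1}=O(\kappa d)$. We solve $r^2$ for $K\Delta_l$, insert the result in $r^3$ and subtract the equations for the two configurations. For the vector $\xi_l=(\delta t_l,\delta e_l)$ we obtain
\begin{equation}\label{eq:linrec}
K(\xi_l-\xi_{l-1})=\mathcal A(l\kappa)\,\xi_l+O(\Sigma+\theta d)\ ,
\end{equation}
where $\mathcal A(s)$ is the Jacobian matrix of the system \eref{eq:ode} along $(\tau_0,E_0)$. The discrete Gronwall inequality gives $\xi_l=\Psi(l\kappa)\xi_0+O(\Sigma+\theta d)$, where $\Psi'=\mathcal A\Psi$ and $\Psi(0)$ is the unit matrix.

The system \eref{eq:ode} is invariant under $(\tau(s),E(s))\to(\tau(\lambda s),\lambda^2E(\lambda s))$. Therefore $(s\tau_0',\,sE_0'+2E_0)$ solves the linearised system, which shows that
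\[
\Psi_{12}(1)=\frac{\tau_0'(1)}{2E_0(0)}>0\ .
\]
As $\delta t_0$ and $\delta t_K$ are bounded by $\Sigma$, it follows that $\delta e_0=O(\Sigma+\theta d)$. The same bound then holds for all $\xi_l$, $\delta m_l$ and $K\delta\Delta_l$. For small $\theta$ we conclude that
\begin{equation}\label{eq:step1}
d\le C\Sigma\ .
\end{equation}

\emph{Convexity.} We apply Eqs.~\eref{eq:id3}, \eref{eq:id2} and \eref{eq:id1}, in this order, to $\tilde y$. Starting from $r^4$ and $r^5$ and summing over the levels, we find
\[\fl\qquad
\tilde D'(\tilde t_l)=\kappa^2\tilde e_l+O(r)\ ,\qquad\tilde D(\tilde t_l)=O(r)\ ,\qquad\int_{\tilde I_l}\tilde D\,dt=O(\kappa r)\ .
\]
Since $\tilde D''$ is bounded, $|\tilde D|\le C(r+\theta d)$ between $t_l$ and $\tilde t_l$. We decompose
\begin{equation}\label{eq:dec}
m-\tilde m=\sum_{l=1}^K\delta m_l\,\mathbf 1_{\tilde I_l}+\sum_{l=0}^Kw_l\left(\mathbf 1_{[t_l,L]}-\mathbf 1_{[\tilde t_l,L]}\right).
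\end{equation}
The weights $w_l$ are positive and add up to one, and so $\int(m-\tilde m)\tilde D\,dt=O(rd+\theta d^2)$. Exchanging the two configurations gives the same bound with $D$ in place of $\tilde D$. By Eq.~\eref{eq:mono},
\begin{equation}\label{eq:step2}
\mathcal N^2\le C(rd+\theta d^2)\ .
\end{equation}

\emph{Interpolation.} The $l$th term of the second sum in Eq.~\eref{eq:dec} contributes $w_lg_l$ to $M$, where $g_l(t)=\max(t,\tilde t_l)-\max(t,t_l)$. We separate the two outer levels and write
\[
M=M^\circ+w_0g_0+w_Kg_K\ .
\]
The function $g_l$ varies only between $t_l$ and $\tilde t_l$, and by at most $d$. The weights of the inner levels lying in an interval of length $\lambda$ add up to $O(\lambda+\theta)$. Hence
\begin{equation}\label{eq:osc}
|M^\circ(t)-M^\circ(t')|\le Cd\left(|t-t'|+\theta\right).
\end{equation}
In addition, $M^\circ$ is constant below $t_--\eta$ and vanishes above $t_++\eta$.

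On $[t_-+\eta,t_+-\eta]$ we have $M=M^\circ-w_K\delta t_K$. Averaging over a subinterval of small length $\lambda$ and using Eq.~\eref{eq:osc}, we get there
\[
|M|\le\lambda^{-1/2}\mathcal N+C(\lambda+\theta)d\ .
\]
At the two ends of this interval Eq.~\eref{eq:osc} gives
\[\fl\qquad
w_K\delta t_K=-M(t_+-\eta)+O(\theta d)\ ,\qquad w_0\delta t_0=M(t_-+\eta)-M(0)+O(\theta d)\ .
\]
Here $|M(0)|\le\mathcal N$. The weights $w_0$ and $w_K$ are bounded below, since they are close to the two atoms in (L2). This bounds $\delta t_0$ and $\delta t_K$, and then, by Eq.~\eref{eq:osc}, $M$ on all of $[0,L]$. We obtain
\begin{equation}\label{eq:step3}
\Sigma\le C\left(r+\lambda^{-1/2}\mathcal N+(\lambda+\theta)d\right).
\end{equation}

Equations~\eref{eq:step1}, \eref{eq:step2} and \eref{eq:step3} combine to
\[
d\le C\left(r+(rd/\lambda)^{1/2}\right)+C\left((\theta/\lambda)^{1/2}+\lambda+\theta\right)d\ .
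\]
We choose first $\lambda$ and then $\theta$ so small that the last term is at most $d/2$. This proves Eq.~\eref{eq:stab}.

By Eq.~\eref{eq:apriori}, the estimate \eref{eq:stab} applies to any two solutions once $K$ is large, and its right-hand side is then zero. Together with the existence shown in Section~\ref{sec:convex}, this is our second result.

\medskip\noindent
\emph{For all sufficiently large $K$ the stationarity equations have exactly one solution. It is the global maximum of the free energy with $K$ hierarchies.}

\subsection{Asymptotic solution to all orders in the number of hierarchies}\label{sec:expansion}

By Eq.~\eref{eq:stab}, it is enough to construct configurations with very small residuals. We look for them among the samples of triples
\begin{equation}\label{eq:family}
z(\kappa)=(\tau,\mu,E)=z_0+\kappa^2z_1+\ldots+\kappa^{2k}z_k\ ,
\end{equation}
where the $z_j=(\tau_j,\mu_j,E_j)$ are smooth. We first show that the residuals of such a sample have expansions in even powers of $\kappa$. This part of the argument holds for any admissible leading term in place of $z_0$.

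\emph{Expansion of the residuals.} Let $p(t,x)$ be the density of $X_t$. On $I_l$ the pair $v=(u,p)$ solves the autonomous system
\begin{equation}\label{eq:system}\fl\qquad
\partial_tv=\mathcal V_a(v)\equiv\left(-\frac12\left(u_2+au_1^2\right),\ \frac12\partial_x^2p-a\,\partial_x(u_1p)\right),\qquad a=m_l\ .
\end{equation}
The boundary data are $u(t_K,x)=\ln\cosh x+(L-t_K)/2$ and the Gaussian density $p(t_0,\cdot)$ with mean $\beta h$ and variance $t_0$. We work with pairs for which $u-\ln\cosh x$ and all its $x$-derivatives are bounded, and $p$ and all its $x$-derivatives are integrable. Error terms refer to each of these norms unless we say otherwise.

Repeated use of Eq.~\eref{eq:system} expresses every time derivative of $v$ as a polynomial in $a$ and in the $x$-derivatives of $v$. Let $\Phi^a_\sigma(v)$ be the resulting formal Taylor series for the evolution over a time $\sigma$. It has the group property in $\sigma$. We seek a formal series $V(s)=\sum_j\kappa^{2j}V_j(s)$ such that
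\begin{equation}\label{eq:sym}
\frac1\kappa\left[\Phi^{\mu(s)}_{-\Delta/2}\left(V(s+\kappa/2)\right)-\Phi^{\mu(s)}_{\Delta/2}\left(V(s-\kappa/2)\right)\right]=0\ ,
\end{equation}
where $\Delta=\tau(s+\kappa/2)-\tau(s-\kappa/2)$. The series $\Delta$ is odd in $\kappa$. Under $\kappa\to-\kappa$ the two terms in the bracket are therefore exchanged, and the left-hand side of Eq.~\eref{eq:sym} contains only even powers.

The order $\kappa^0$ is the equation $\partial_sV_0=\tau_0'\mathcal V_{\mu_0}(V_0)$. It is solved by the pair $(u,p)$ of the continuous order-parameter function that takes the value $\mu_0(s)$ at $t=\tau_0(s)$. The order $\kappa^{2j}$ is the linearisation of this equation in the direction $(V_j,\tau_j,\mu_j)$, with a source built from lower orders. The boundary data also expand in $\kappa^2$, through $\tau(0)$ and $\tau(1)$. The first component of $V_j$ thus solves a linear backward parabolic equation from $s=1$. The second then solves a linear forward equation from $s=0$. The coefficients are smooth with bounded derivatives, and $\tau_0'>0$. Each $V_j$ is therefore uniquely determined and is smooth in $s\in[0,1]$ with values in our spaces.

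We now check that the formal series describes the true $v$. Let $V^{(n)}$ be its truncation at order $\kappa^{2n}$. On $I_l$ we define $\hat v(t)$ as the Taylor polynomial of degree $2n+2$ in $t-t_{l-1}$ of
\[
\Phi^{m_l}_{t-t_{l-1}}\left(V^{(n)}((l-1)\kappa)\right).
\]
This function satisfies Eq.~\eref{eq:system} and the boundary data up to $O(\kappa^{2n+2})$. By Eq.~\eref{eq:sym} and the group property, its jumps at the levels are $O(\kappa^{2n+3})$, so that they add up to $O(\kappa^{2n+2})$.

The difference $u-\hat u$ solves a linear backward equation with drift $m(u_1+\hat u_1)/2$ and with these sources and jumps. By the maximum principle, it and each of its derivatives are $O(\kappa^{2n+2})$. The difference $p-\hat p$ then solves the forward equation with the true drift, with sources and jumps of total size $O(\kappa^{2n+2})$ in $L^1$. That evolution contracts the $L^1$ norm, and so $\|p-\hat p\|_{L^1}=O(\kappa^{2n+2})$. Every moment at $t_l$ hence has a uniform expansion in $\kappa^2$, with coefficients that are smooth functions of $l\kappa$.

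The weights in $[\cdot]_l$ and $\{\cdot\}_l$ are symmetric about the centre of $I_l$. By Taylor's formula, either average of a smooth function $\phi$ is, to any order, a combination of the terms
\[
\Delta_l^{2j}\left(\phi^{(2j)}(t_{l-1})+\phi^{(2j)}(t_l)\right)
\]
with universal coefficients. For the functions in Eq.~\eref{eq:res}, these derivatives are polynomials in $m_l$ and in moments. At fixed $s=(l-1/2)\kappa$, such symmetric sums are even in $\kappa$. So are $m_l$, $K\Delta_l$, $e_{l-1}+e_l$ and $K(e_l-e_{l-1})$. All residuals of $S_Kz(\kappa)$ therefore have uniform expansions in $\kappa^2$, with coefficients that are smooth in $s$.

The zeroth coefficient is the value at the leading triple of the continuous residual
\begin{equation}\label{eq:R}\fl
\mathcal R(z)=\left(A-\mu B,\ \ 2E-\frac{\tau'^2J}6,\ \ E'-\frac{\tau'^3H}{60},\ \ D(\tau(0)),\ \ D'(\tau(0))\right).
\end{equation}
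Here the moments are those of the continuous order-parameter function defined by $z$, taken at $t=\tau(s)$ and $a=\mu(s)$. For $j\ge1$ the coefficient of $\kappa^{2j}$ equals $\mathcal Lz_j$ plus smooth terms depending only on $z_0,\ldots,z_{j-1}$, where $\mathcal L$ is the linearisation of $\mathcal R$ at $z_0$. For the triple \eref{eq:tau0}--\eref{eq:E0} we have $\mathcal R(z_0)=0$ by Section~\ref{sec:limit}.

\emph{Inversion of $\mathcal L$.} We let $\mathcal L$ act on $\zeta=(\dot\tau,\dot\mu,\dot E)\in C^1\times C^0\times C^1$, with values in $(C^0)^3\times\mathbb R^2$. The variation $\dot V$ solves the linear parabolic equations described above, with sources proportional to $\dot\tau'$ and $\dot\mu$. The variations of the moments are therefore bounded in $C^1$ by the norm of $\zeta$, and they define compact operators into $C^0$. The undifferentiated $\dot E$ in the second component is compact as well.

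What remains of the first three components is a triangular multiplication operator acting on $(\dot\mu,\dot\tau',\dot E')$. Its diagonal entries are $-B_*$, $-\tau_0'J_*/3$ and $1$, and none of them vanishes. The two constants $\dot\tau(0)$ and $\dot E(0)$ balance the two scalar components. Hence $\mathcal L$ is a Fredholm operator of index zero.

If $\mathcal L\zeta$ is smooth, so is $\zeta$. Indeed, when $(\dot\mu,\dot\tau',\dot E')$ is of class $C^j$, the equations for $\dot V$ make the variations of the moments $C^{j+1}$. The triangular system then makes $(\dot\mu,\dot\tau',\dot E')$ of class $C^{j+1}$.

Suppose now that $\mathcal L\zeta=0$. Then $\zeta$ is smooth, and $z_0+\lambda\zeta$ is admissible for small $\lambda>0$. The pair $V_0+\lambda\dot V$ solves the continuous equations for this triple up to $O(\lambda^2)$. The error estimate used above for $v-\hat v$ thus gives $\mathcal R(z_0+\lambda\zeta)=O(\lambda^2)$. We apply Eq.~\eref{eq:stab} to the solution $y$ and to $\tilde y=S_K(z_0+\lambda\zeta)$, and let $K\to\infty$. With Eq.~\eref{eq:apriori} we get
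\[
\lambda\max_s|\zeta(s)|\le C\lambda^2\ ,
\]
and so $\zeta=0$. The operator $\mathcal L$ is therefore invertible, and its inverse preserves smoothness.

We can now choose $z_1,z_2,\ldots$ successively so that the coefficients of $\kappa^2,\kappa^4,\ldots$ in the residuals vanish. The sample of $z_0+\ldots+\kappa^{2n}z_n$ has residual $O(\kappa^{2n+2})$. By Eq.~\eref{eq:stab}, it lies within $O(\kappa^{2n+2})$ of the solution.

\emph{Free energy.} By Eq.~\eref{eq:dec}, the order-parameter functions of the solution and of the sample differ by $O(\kappa^{2n+2})$ in $L^1$, and so do their values of $\mathcal P$. For the sample, $u(0,\beta h)=\int u(t_0,x)p(t_0,x)\,dx$ has an even expansion. The last term of Eq.~\eref{eq:P} consists of a polynomial in $t_K$ and a multiple of $\sum_lm_l(t_l^2-t_{l-1}^2)$. This is a midpoint sum whose integrand is smooth in $s$ and even in $\kappa$. By the Euler-Maclaurin formula it too expands in even powers.

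To locate the first correction we apply Eq.~\eref{eq:convex} in both directions. For the solution $m$ and $\tilde m=m_*$ it gives
\[
c\,\mathcal N^2\le\mathcal P(m)-\mathcal P(m_*)\le\frac12\int_0^L(m-m_*)D\,dt\ .
\]
On each $I_l$ the function $D$ has three zeros and a bounded third derivative, so that $D=O(\kappa^3)$. Between $t_0$ and $t_-$, and between $t_K$ and $t_+$, which are intervals of length $O(\kappa^2)$, we have $D=O(\kappa^4)$. Outside these two intervals $m-m_*=O(\kappa)$. The upper bound is thus $O(\kappa^4)$. On each $I_l\subset[t_-,t_+]$ we have $M''=\rho\ge c$, and hence $\int_{I_l}M^2dt\ge c\Delta_l^5$. The lower bound is thus at least $c\kappa^4$. We arrive at our third result.

\medskip\noindent
\emph{There are smooth functions $\tau_j,\mu_j,E_j$ on $[0,1]$ and numbers $c_j$ such that, for every $n\ge0$ and uniformly in $l$, the unique solution with $K\to\infty$ hierarchies satisfies}
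\begin{eqnarray}
t_l=\sum_{j=0}^n\tau_j\!\left(\frac lK\right)K^{-2j}+O(K^{-2n-2})\ ,\label{eq:exp-t}\\
m_l=\sum_{j=0}^n\mu_j\!\left(\frac{l-1/2}K\right)K^{-2j}+O(K^{-2n-2})\ ,\label{eq:exp-m}\\
\Lambda_l=-\beta^2\sum_{j=0}^nE_j\!\left(\frac lK\right)K^{-2j-2}+O(K^{-2n-4})\ ,\label{eq:exp-L}\\
f^K=f-\sum_{j=2}^nc_jK^{-2j}+O(K^{-2n-2})\ .\label{eq:exp-f}
\end{eqnarray}
\emph{Here $f$ is the equilibrium free energy, $c_2>0$, and $\tau_0,\mu_0,E_0$ are given by Eqs.~\eref{eq:tau0} and \eref{eq:E0}. In particular,}
\begin{equation}\label{eq:profile}\fl\quad
\Lambda_l=-\frac{\beta^2}{12K^2}\left(\int_{t_-}^{t_+}\left(\rho^2B_*\right)^{1/5}dt\right)^2\left(\rho B_*^3\right)^{1/5}\Big|_{t=\tau_0(l/K)}+O(K^{-4})\ .
\end{equation}

\section{Conclusions}\label{sec:Conclusions}

We have described the discrete RSB scheme of the SK model in a nonzero field without expanding in the distance from the AT line. The stationarity equations were rewritten as the exact recurrences \eref{eq:rec}, which link the stability functions of neighbouring levels. Together with Lopatto's inequality they show that a discrete solution is unstable on all of its levels, and that the instability is of order $K^{-2}$ for every $K$. The discrete equations have no sequence of solutions with a spurious limit. For large $K$ they have a single solution.

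This solution is a symmetric discretisation of the continuous one, and its corrections form a series in $K^{-2}$. The levels have a density proportional to $(\rho^2B_*)^{1/5}$, and the instability varies among them as $(\rho B_*^3)^{1/5}$. Across a narrow solution both factors are nearly constant, which explains the equidistant parameters and the coinciding stability functions of Ref.~\cite{JKR}. The Edwards-Anderson parameter $t_K/\beta^2$ converges with an error $O(K^{-2})$. The absence of odd powers justifies Richardson extrapolation to any order. For example, $(16f^{2K}-f^K)/15$ differs from the equilibrium free energy by $O(K^{-6})$.

Some questions remain open. Our threshold for uniqueness is not explicit, and we do not know whether the solution is unique for small $K$. The series are asymptotic, and we make no claim about their convergence. Zero field and zero temperature are not covered, because the proof uses the atom at the lower edge of the overlap distribution and the regularity of the density up to the upper edge.

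\end{document}
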